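# ON THE SUPPORT OF MEASURES OF MAXIMAL MEAN DISTANCE ON CURVES WITH CORNERS

Claude

*Autonomous unpublished manuscript*

We study the probability measure on a planar curve that maximizes the mean distance between two independent points. Larcher, Schmid and Wolf conjectured that on the Reuleaux triangle this measure has full support. Recent computations of Finch point instead to six gaps, in which the potential drops by only about $10^{-11}$. We prove that the conjecture is false. The maximizer consists of three atoms and a strictly positive density on three closed subarcs, and it leaves exactly six gaps. The gaps come from an obstruction at corners which depends on the angle. For instance, a lens has gaps if its angle lies between $120^\circ$ and $135^\circ$, and it has full support if its angle is at least $170^\circ$. We also show that the problem for signed measures on the Reuleaux triangle has a solution, with a strictly larger value.

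**1. Maximal mean distance on a planar curve.** Let $\Gamma\subset\mathbb R^2$ be compact. The potential and the energy of a finite signed measure $\nu$ on $\Gamma$ are

$$U_\nu(x)=\int|x-y|\,d\nu(y),\qquad I(\nu)=\int U_\nu\,d\nu. \tag{1.1}$$

Write $M^+=M^+(\Gamma)$ for the supremum of $I$ over probability measures, and $M=M(\Gamma)$ for its supremum over signed measures of mass one. These constants have been studied by Björck [2], Alexander and Stolarsky [1] and Hinrichs, Nickolas and Wolf [5], among others.

We use the following classical facts; see [2]. The energy of a nonzero signed measure of mass zero is negative. The supremum $M^+$ is attained by a unique probability measure $\mu$, which therefore has all the symmetries of $\Gamma$. It satisfies

$$U_\mu\le M^+\ \text{ on }\Gamma,\qquad U_\mu=M^+\ \text{ on }\operatorname{supp}\mu. \tag{1.2}$$

Points of $\Gamma$ with $U_\mu=M^+$ are called *contact points*. If $z\in\Gamma$ is not a contact point, then $z\notin\operatorname{supp}\mu$. In that case also $M^+<M$, since $I(\mu+\eta(\mu-\delta_z))>M^+$ for small $\eta>0$.

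The maximizer is known explicitly for few curves. Larcher, Schmid and Wolf [6, Example 1] computed it numerically on the boundary $\mathcal R$ of the Reuleaux triangle of width one, and conjectured that $\operatorname{supp}\mu=\mathcal R$; see also [4, Section 6]. Finch [3, 4] took up the subject with much finer grids. In [4] he found gaps of length about $4\cdot10^{-4}$ on both sides of each corner, and $M-M^+\approx6\cdot10^{-18}$. As he points out, his error bounds are far too large to certify these findings. He poses as open problems to prove that $U_\mu$ is not constant on $\mathcal R$, to prove that $M^+<M$, and to decide whether $M$ is attained [4, Section 7].

In the present paper we solve these problems without solving the variational problem numerically. If the support reached a corner, the density would satisfy an integral inequality with a positive, scale invariant kernel. For a range of angles, the contributions from many logarithmic scales make this inequality impossible.

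Section 2 contains the local equation and the condition on the angle. Section 3 treats probability measures, and Section 4 treats signed measures. Some conclusions are drawn in Section 5, and the longer proofs are collected in the Appendix.

**2. Preliminaries.** By an *arc* we mean a relatively open subset $J$ of $\Gamma$ which is an open arc of a circle of radius one. Let $O$ be the center of this circle and let $x(s)$ parametrize $J$ by arc length. Put

$$w(y)=(1-|y-O|^2)^2,\qquad \Phi_\nu(s)=\int\frac{w(y)}{|x(s)-y|^3}\,d\nu(y), \tag{2.1}$$

where the integrand is zero for $y$ on the circle. The function $\Phi_\nu$ is real analytic on $J$.

For $y\notin J$, direct differentiation shows that $D(s)=|x(s)-y|$ satisfies $D''+D/4=w(y)/(4D^3)$. For $y=x(t)$ we have $D=2|\sin((s-t)/2)|$, and hence $D''+D/4=2\delta_t$. Therefore, in the sense of distributions on $J$,

$$U_\nu''+\tfrac14U_\nu=2\nu+\tfrac14\Phi_\nu. \tag{2.2}$$

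The use of the operator $\partial^2+1/4$ is taken from [4, Section 4.3]. For the maximizer we write $\Phi=\Phi_\mu$ and $W=M^+-U_\mu$.

LEMMA 2.1. (i) *We have $\Phi\le M^+$ at every contact point of $J$. On $J$ the measure $\mu$ has the density $\rho=\frac18(M^+-\Phi)\mathbf 1_{\{W=0\}}$, the function $W$ is $C^1$, and*

$$W''+\tfrac14W=\tfrac14(M^+-\Phi)\mathbf 1_{\{W>0\}}\quad\text{a.e.} \tag{2.3}$$

(ii) *If $\alpha<\beta$ are contact points of $J$ and $W>0$ on $(\alpha,\beta)$, then*

$$\int_\alpha^\beta(M^+-\Phi(s))\sin\frac{\pi(s-\alpha)}{\beta-\alpha}\,ds<0. \tag{2.4}$$

*In particular, if $\Phi\le M^+$ between two contact points of $J$, then all points between them are contact points.*

DEFINITION 2.2. A point $V\in\Gamma$ is a *symmetric corner* of angle $\omega\in(\pi/2,\pi)$ if the following two conditions hold:

(i) $\Gamma$ is symmetric about a line through $V$;

(ii) near $V$, the set $\Gamma$ consists of $V$ and two arcs issuing from $V$, which are mirror images and enclose the angle $\omega$.

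The corner is *supercritical* if $\kappa(\omega)>1$, where

$$h_\omega(u)=\frac{\sin^2\omega}{2}\Big[1-(1-2u\cos\omega+u^2)^{-3/2}\Big],\qquad \kappa(\omega)=\inf_{0<\lambda<1}\int_0^\infty h_\omega(u)\,u^{-\lambda-1}\,du. \tag{2.5}$$

To interpret this condition, note that near a corner in the support the density approximately solves $\rho(s)=\int h_\omega(s/t)\rho(t)\,dt/t$. The inequality $\kappa(\omega)>1$ excludes all solutions $s^\lambda$ with $0<\lambda<1$. A similar loss of real exponents below a critical angle underlies the corner eddies of Moffatt [7].

LEMMA 2.3. *We have $\kappa(\omega)>1$ for $2\pi/3\le\omega\le3\pi/4$.*

One global quantity is also needed. Parametrize one of the two arcs so that $x(0)=V$, put $e=x'(0)$, and define

$$B=\int\frac{w(y)\,\langle V-y,e\rangle}{|V-y|^5}\,d\mu(y). \tag{2.6}$$

Formally, $B=-\Phi'(0)/3$. The integrand is positive on the mirror arc near $V$ and bounded elsewhere, so $B\in(-\infty,\infty]$.

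**3. Maximizing probability measures.** Our first result gives a sufficient condition for gaps on both sides of a corner.

THEOREM 3.1. *Let $V$ be a supercritical symmetric corner of $\Gamma$, and assume that $B\ne0$. Then $U_\mu<M^+$ on a punctured neighborhood of $V$ in $\Gamma$. In particular, $\operatorname{supp}\mu\ne\Gamma$ and $M^+<M$.*

The proof is given in the Appendix. If contact points accumulate at $V$, a logarithmic divergence forces $\Phi(0+)=M^+$. This divergence is the basis of the heuristic explanation in [4], but by itself it does not produce a gap; see Theorem 3.5. We subtract the equation at the corner from the equation at $s$, which leaves the positive kernel $h_\omega$. Iterating the resulting inequality over a long range of scales then gives a contradiction.

In the following examples, the sign of $B$ is obtained from symmetry.

EXAMPLE 3.2. Consider $\mathcal R\subset\mathbb C$ with vertices $O=0$, $V=1$ and $e^{i\pi/3}$. Its corners have the angle $2\pi/3$. The maximizer has mass $m$ at each vertex and the same density $\rho$ on each arc, with $\rho(t)=\rho(\pi/3-t)$. We have $\rho\not\equiv0$, because the uniform measure on the vertices has energy $2/3$, while its potential at the midpoint of an arc is $(1+4\sin(\pi/12))/3>2/3$.

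Let $x(s)=e^{is}$, and for $0<t<\pi/3$ put

$$p=2\sin\frac t2,\qquad q=2\sin\Big(\frac\pi6-\frac t2\Big),\qquad\text{so that}\quad p^2+\sqrt3\,pq+q^2=1. \tag{3.1}$$

The other two arcs consist of the points $qe^{-it/2}$ and $qe^{i(\pi/3+t/2)}$, whose distances from $V$ are $p$ and $1$. With $D(s,t)=|e^{is}-qe^{-it/2}|$ we obtain $\Phi=m+K\rho$, where

$$K\rho(s)=\int_0^{\pi/3}(1-q^2)^2\big[D(s,t)^{-3}+D(\pi/3-s,t)^{-3}\big]\rho(t)\,dt. \tag{3.2}$$

The atoms do not contribute to (2.6), and

$$B=\int_0^{\pi/3}b(t)\rho(t)\,dt,\qquad b(t)=q(1-q^2)^2\Big[\frac1{2p^4}-\sin\Big(\frac\pi3+\frac t2\Big)\Big].$$

Let $t\le\pi/6$. Then $p\le q$, $p^4<1/4$ and $1-q^2\ge\sqrt3\,pq$, so $b(t)\ge3q^3/(4p^2)\ge3p/4$. The substitution $t\mapsto\pi/3-t$ interchanges $p$ and $q$, which gives $b(\pi/3-t)\ge-p/2$. Since $\rho$ is symmetric, it follows that $B>0$.

By Lemma 2.3 and Theorem 3.1, the support of $\mu$ has a gap on each side of each corner. *Thus the conjecture of Larcher, Schmid and Wolf is false.*

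EXAMPLE 3.3. Let $\mathcal L_\omega$ be the boundary of the intersection of two unit disks, with corners of angle $\omega$. Both arcs have length $\omega$. Let $y$ be the point of the mirror arc at arc length $t$ from $V$. Its distances from the two corners are $p=2\sin(t/2)$ and $q=2\sin((\omega-t)/2)$, and

$$1-|y-O|^2=2\gamma pq,\qquad\gamma=\cos(\omega/2). \tag{3.3}$$

Again $\rho(t)=\rho(\omega-t)$. Moreover $\rho\not\equiv0$, since $p+q$ exceeds the distance between the corners. We have $\langle V-y,e\rangle=-p\cos(\omega-t/2)$, and pairing $t$ with $\omega-t$ gives

$$B=4\gamma^2\int_0^{\omega/2}\Big[\cos\Big(\pi-\omega+\frac t2\Big)\frac{q^2}{p^2}-\cos\Big(\frac\omega2+\frac t2\Big)\frac{p^2}{q^2}\Big]\rho(t)\,dt.$$

For $\omega\ge2\pi/3$, the first cosine is positive and at least as large as the second. As $q>p$, we get $B>0$. Hence the maximizer on $\mathcal L_\omega$ has gaps next to the corners for $2\pi/3\le\omega\le3\pi/4$.

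On the Reuleaux triangle, the whole structure observed numerically in [4] can be established.

THEOREM 3.4. *The maximizer on $\mathcal R$ has an atom of mass $m>0$ at each vertex. There is an $\ell\in(0,\pi/6)$ such that on each arc its density is real analytic and strictly positive on $[\ell,\pi/3-\ell]$ and vanishes elsewhere. Thus the support has exactly six gaps, and the density jumps at their inner ends. In the gaps, $U_\mu<M^+$.*

The next result shows that a condition on the angle cannot be avoided.

THEOREM 3.5. *If $17\pi/18\le\omega<\pi$, then the maximizer on $\mathcal L_\omega$ has full support.*

Once present, the gaps survive a smoothing of the corners.

COROLLARY 3.6. *Every compact set $\Gamma$ sufficiently close to $\mathcal R$ in the Hausdorff metric satisfies $\operatorname{supp}\mu\ne\Gamma$ and $M^+<M$. This includes real analytic curves of constant width with positive curvature.*

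PROOF. Let $\Gamma_n\to\mathcal R$, with maximizers $\mu_n$. Moving mass to nearest points shows that $M^+(\Gamma_n)\to M^+(\mathcal R)$. By uniqueness, $\mu_n$ converges weakly to the maximizer on $\mathcal R$, so the potentials converge uniformly on bounded sets. For large $n$, the points of $\Gamma_n$ near the middle of a gap are therefore not contact points. For the last assertion, convolve the support function of $\mathcal R$ with the Poisson kernel. $\square$

**4. Maximizing signed measures.** We now turn to the constant $M$. Its supremum need not be attained; the disk is an example [5]. On the Reuleaux triangle it is attained, and the maximizer is not positive.

THEOREM 4.1. (i) *There is a unique signed measure $\nu$ of mass one on $\mathcal R$ with $I(\nu)=M(\mathcal R)$. It consists of three equal atoms and an integrable density $\sigma$, and its potential is constant on $\mathcal R$.*

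(ii) *We have $M(\mathcal R)>M^+(\mathcal R)$, and the negative part of $\nu$ charges the gaps of $\mu$.*

(iii) *Either $\sigma$ changes sign in every neighborhood of a corner, or $\int_0^{\pi/6}|\sigma(s)|s^{-2}\,ds<\infty$.*

REMARK 4.2. Part (iii) rules out the behavior $\sigma(s)\sim c/\log(1/s)$ with $c\neq0$, about which Finch asks in [4, Section 7]. We expect the first alternative in (iii) to hold, but we have not excluded the second.

**5. Conclusions.** We have disproved the full-support conjecture for the Reuleaux triangle, determined the structure of its maximizer, and shown that signed measures do strictly better. The gaps result from an interaction of the two arcs across many scales at a corner. This is why their existence can be proved although their effect on the energy is extremely small.

Theorem 3.1 says nothing in the exceptional case $B=0$. For lenses we have proved gaps for angles from $120^\circ$ to $135^\circ$, and full support from $170^\circ$ on. Whether the transition occurs exactly where $\kappa(\omega)=1$ remains open.

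## APPENDIX: PROOFS

**A.1. Proofs of Lemmas 2.1 and 2.3.** By (2.2), we have $W''=(M^+-W-\Phi)/4-2\mu$ on $J$. At a contact point $s$, the second difference $W(s+\eta)+W(s-\eta)-2W(s)$ is nonnegative. Hence

$$2\int(\eta-|\tau-s|)_+\,d\mu(\tau)\le\frac14\int(\eta-|\tau-s|)_+(M^+-W-\Phi)(\tau)\,d\tau.$$

Dividing by $\eta^2$ and letting $\eta\to0$ gives $\Phi(s)\le M^+$. Since $W,\Phi\ge0$, we also get $\mu([s-\eta/2,s+\eta/2])\le M^+\eta/4$.

Every support point is a contact point, so $\mu$ has a bounded density on $J$, and $W$ is locally $C^{1,1}$. Consequently $W''=0$ a.e. on $\{W=0\}$, and (i) follows.

For (ii), multiply (2.3) by the sine in (2.4) and integrate by parts twice. The left-hand side becomes $\frac14-\pi^2/(\beta-\alpha)^2<0$ times a positive integral.

To prove Lemma 2.3, put $c=-\cos\omega\in[1/2,1/\sqrt2]$. Since $1+2cu+u^2\ge(1+cu)^2$, the beta integral gives

$$\int_0^\infty h_\omega(u)u^{-\lambda-1}\,du\ge\frac{1-c^2}{2}\,c^\lambda\,\frac{(1+\lambda)(2+\lambda)}{2}\,\frac{\pi}{\sin\pi\lambda}\ge\frac\pi2(1-c^2)\frac{(3c)^\lambda}{\sin\pi\lambda}.$$

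The last step uses the concavity of $\log((1+\lambda)(2+\lambda))$.

We claim that $(3c)^{\lambda-1/3}\ge\sin\pi\lambda$. This is clear for $\lambda\ge1/3$. For $1/4\le\lambda\le1/3$, the left-hand side exceeds $0.93>\sin(\pi/3)$. For $\lambda\le1/4$, it exceeds $0.77>\sin(\pi/4)$.

Thus $\kappa(\omega)\ge\frac\pi2(1-c^2)(3c)^{1/3}$. This bound decreases in $c$ on the given range, and it equals $1.009\ldots$ at $c=1/\sqrt2$.

**A.2. Proof of Theorem 3.1.** We begin with a lemma, whose proof uses Cramér's exponential change of measure.

LEMMA A.1. *Let $h$ be positive and continuous on $(0,\infty)$, with $1<\int_0^\infty h(u)u^{-\lambda-1}du\le\infty$ for every real $\lambda$. Then no bounded measurable function $\rho$ on $(0,s_0]$ satisfies, with some $c_1>0$,*

$$\rho(s)\ge c_1s+\int_0^{s_0}h(s/t)\rho(t)\,\frac{dt}t\quad\text{and}\quad\rho(s)\ge0\qquad\text{for all }s\in(0,s_0].$$

PROOF. Suppose that $\rho$ exists. Put $g(y)=h(e^{-y})$ and $\Theta_a(\lambda)=\int_{-a}^ag(y)e^{\lambda y}dy$. The sets $\{\Theta_a\le1\}$ are compact, decrease as $a$ grows, and have empty intersection. So for some $a$, the minimum $\Theta=\Theta_a(\lambda_0)$ of $\Theta_a$ exceeds $1$.

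Let $S_n$ be the random walk whose steps have the density $g(y)e^{\lambda_0y}/\Theta$ on $[-a,a]$. The steps have mean zero, because $\Theta_a'(\lambda_0)=0$. The function $r(z)=\rho(e^z)$ satisfies $r(z)\ge c_1e^z$ and

$$r(z)\ge\Theta\,E\big[e^{-\lambda_0S_1}r(z+S_1)\big]\qquad\text{for }z\le z_0:=\log s_0-a.$$

Fix $\eta>0$ and iterate $n$ times, starting from $z_0-\eta n$. Keep only the paths with $\max_{j\le n}|S_j|\le\eta n$. By Kolmogorov's inequality, they have probability at least $1/2$ for large $n$. Hence

$$r(z_0-\eta n)\ge\tfrac12c_1e^{z_0}\,\Theta^ne^{-(|\lambda_0|+2)\eta n}.$$

For small $\eta$, this contradicts the boundedness of $\rho$. $\square$

Now suppose that contact points accumulate at $V$. By symmetry, they do so on the arc $x(s)$. We show that $B=0$.

Let $\bar x(t)$ be the mirror arc, and put

$$k(s,t)=\frac{w(\bar x(t))}{|x(s)-\bar x(t)|^3},\qquad k_0(s,t)=\frac{4t^2\sin^2\omega}{(s^2-2st\cos\omega+t^2)^{3/2}}.$$

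Taylor expansion gives $w(\bar x(t))=4t^2\sin^2\omega\,(1+O(t))$. Likewise, $|x(s)-\bar x(t)|^2$ and its derivative in $s$ agree with $s^2-2st\cos\omega+t^2$ and $2(s-t\cos\omega)$ up to factors $1+O(s+t)$. Here we use $\cos\omega<0$.

Fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)\kappa(\omega)>1$. Then there is a $\delta_0>0$ such that

$$\frac{k}{k_0},\ \frac{\partial_sk}{\partial_sk_0}\in[1-\varepsilon,1+\varepsilon]\qquad\text{for }0\le s\le\delta_0,\ 0<t\le\delta_0. \tag{A.1}$$

We also have

$$0<-\partial_sk_0(s,t)\le Ct^{-2},\qquad k_0(0,t)-k_0(s,t)=\frac8t\,h_\omega(s/t). \tag{A.2}$$

For $\delta\le\delta_0$, write $\Phi=\Phi_\delta+\Psi_\delta$, where $\Phi_\delta(s)=\int_0^\delta k(s,t)\rho(t)\,dt$. The function $\Phi_\delta$ is nonincreasing on $(0,\delta_0]$. The function $\Psi_\delta$ is smooth up to $s=0$, and $-\Psi_\delta'(0)\to3B$ as $\delta\to0$.

(A) *We have $\Phi(0+)=M^+$.* The limit exists by monotonicity, and it is at most $M^+$ by Lemma 2.1(i). If it were smaller, Lemma 2.1(ii) would show that an initial segment of the arc consists of contact points. There $\rho$ would be bounded below by a positive constant. Since $k_0(0,t)=4\sin^2\omega/t$, this would give $\Phi_\delta(0+)=\infty$, a contradiction.

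(B) *The case $B<0$ is impossible.* Here $B$ is finite, so $\int_0^\delta\rho(t)t^{-2}dt\to0$ as $\delta\to0$. By (A.1) and (A.2), $\Phi_\delta'$ is then uniformly small for small $\delta$, while $\Psi_\delta'(0)\to-3B>0$. Hence $\Phi'>0$ near $0$. By (A), $\Phi>M^+$ near $0$, and Lemma 2.1(i) excludes contact points there.

(C) *The case $0<B\le\infty$ is impossible.* Choose $\delta$ with $\Psi_\delta'(0)<0$. By (A), (A.1) and (A.2), there is a $c_1>0$ such that, for small $s$,

$$\frac{M^+-\Phi(s)}8=\frac{\Phi(0+)-\Phi(s)}8\ge c_1s+(1-\varepsilon)\int_0^\delta h_\omega(s/t)\rho(t)\,\frac{dt}t. \tag{A.3}$$

In particular, $\Phi<M^+$ near $0$. By Lemma 2.1, the left-hand side of (A.3) equals $\rho(s)$ on some interval $(0,s_0]$ with $s_0\le\delta$.

The integral in (2.5) is infinite for $\lambda\notin(0,1)$. So Lemma A.1 applies to $h=(1-\varepsilon)h_\omega$ and gives a contradiction. This completes the proof.

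**A.3. Proof of Theorem 3.4.** We use the notation of Example 3.2. Since $\rho\le M^+/8$ and $M^+\le1$, the three arcs carry mass at most $\pi/8$. Hence $m>0$.

Put $c=(M^+-m)/8$, so that $0\le\rho\le c$ and $c>0$. By Example 3.2, the open arc has a first contact point $\ell>0$. It suffices to prove that

$$\Phi<M^+\quad\text{on }[\ell,\pi/3-\ell]. \tag{A.4}$$

Indeed, Lemma 2.1 then gives all remaining assertions, and $\ell<\pi/6$ because $\rho\not\equiv0$.

(A) *Bounds away from the corners.* The distance $D(s,t)$ is symmetric in its arguments and increasing in each of them. In particular $D\ge a:=2\sin(s/2)$, and the function

$$F(s)=\int_0^{\pi/3}(1-q^2)^2D(s,t)^{-3}\,dt$$

is decreasing.

The chords from $V$ of lengths $a$ and $p$ enclose the angle $2\pi/3-(s+t)/2\ge\pi/2-s/2$. Hence $D^2\ge(1-a/2)(a^2+p^2)$. Moreover,

$$1-q^2=p\big(\sqrt3\cos(t/2)-\sin(t/2)\big),$$

so $(1-q^2)^2\le3p^2\,dp/dt$. It follows that

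$$F(s)\le3(1-a/2)^{-3/2}\big[\operatorname{arsinh}(1/a)-(1+a^2)^{-1/2}\big].$$

This gives $F(0.1)\le6.5$, $F(\pi/12)\le4.1$ and $F(\pi/6)\le2.5$. From $D\ge a$ and $\int_0^{\pi/3}(1-q^2)^2dt=\pi-3\sqrt3/2$, we get $F(\pi/4)\le1.3$.

Since $K\rho(s)\le c\,[F(s)+F(\pi/3-s)]$, we conclude that

$$\Phi\le M^+-0.2c\ \text{ on }[0.1,\pi/3-0.1],\qquad\Phi\le M^+-1.4c\ \text{ on }[\pi/12,\pi/4]. \tag{A.5}$$

This proves (A.4) if $\ell\ge0.1$. From now on, let $\ell<0.1$.

(B) *The derivative near a corner.* Let $0<s\le0.1$ and $\varphi_t(s)=\sin(s+t/2)D(s,t)^{-5}$. By (3.2),

$$-\tfrac13\Phi'(s)=\int_0^{\pi/3}q(1-q^2)^2\big[\varphi_t(s)-\varphi_t(\pi/3-s)\big]\rho(t)\,dt.$$

We have $D(s,t)\le\min(1,p+0.1)$ and $D(\pi/3-s,t)\ge0.912$. So the bracket is at least

$$G(p)=\frac{p}{2\min(1,p+0.1)^5}-1.6.$$

Pairing $t$ with $\pi/3-t$, we obtain

$$-\tfrac13\Phi'(s)\ge\int_0^{\pi/6}N\rho\,dt,\qquad N=q(1-q^2)^2G(p)+p(1-p^2)^2G(q).$$

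On this range, $p\le2\sin(\pi/12)\le q$, $G(q)\ge-1.15$ and $3p^2q^2\le(1-q^2)^2\le3p^2$. We distinguish three cases.

- If $p\le0.01$, then $N\ge-4.8p^2-1.15p\ge-1.2p$.
- If $0.01\le p\le0.4$, then $3q^3\ge0.75$. The unimodal function $p^2/(2(p+0.1)^5)$ is at least $2.56$ at both endpoints, so $pG(p)\ge1.92$. Hence $N\ge0.29p$.
- If $p\ge0.4$, then $0.5176\le q\le0.634$, $G(p)\ge1.27$, $G(q)\ge-0.12$ and $3pq^3\ge0.166$. Hence $N\ge0.09p$.

The first case contributes at least $-7\cdot10^{-5}c$ to the integral, and $p\ge0.26$ for $t\ge\pi/12$. Therefore

$$-\tfrac13\Phi'(s)\ge0.02\int_{\pi/12}^{\pi/6}\rho\,dt-7\cdot10^{-5}c\qquad(0<s\le0.1). \tag{A.6}$$

(C) *Conclusion.* We claim that $[\pi/12,\pi/4]$ consists of contact points. Otherwise it meets a component $(\alpha,\beta)$ of $\{W>0\}$, with $\ell\le\alpha<\beta\le\pi/3-\ell$. By (2.4), (A.5) and symmetry, we may assume that $\alpha<0.1$. Then $(\alpha,\beta)$ contains $[0.1,\pi/12]$.

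By (A.6) and $\Phi(\alpha)\le M^+$, we have $\Phi-M^+\le3\cdot10^{-5}c$ on $(\alpha,0.1)$. The same bound holds on $(\pi/3-0.1,\beta)$ if this interval is nonempty. The sine in (2.4) is at least the distance from $s$ to $\{\alpha,\beta\}$, so its integral over $[0.1,\pi/12]$ is at least $0.16^2/4$. By (A.5), the integral in (2.4) is at least

$$0.2c\cdot0.16^2/4-6\cdot10^{-6}c>0.$$

This contradiction proves the claim.

Now (A.5) gives $\rho\ge0.175c$ on $[\pi/12,\pi/4]$, and (A.6) shows that $\Phi$ is strictly decreasing on $(0,0.1]$. It remains to exclude $\Phi(\ell)=M^+$. Since $W(\ell)=W'(\ell)=0$, equation (2.3) gives

$$W(s)=\frac12\int_s^\ell\sin\frac{\tau-s}2\,\big(M^+-\Phi(\tau)\big)\,d\tau\qquad(0<s<\ell). \tag{A.7}$$

If $\Phi(\ell)=M^+$, this is negative, contrary to (1.2). Thus (A.4) holds.

**A.4. Proof of Theorem 3.5.** We use the notation of Example 3.3, where now $\gamma\le0.088$. For $y$ on the mirror arc and $D=|x(s)-y|$, differentiation gives

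$$(D^{-3})''=D^{-7}\Big[6(1+|y-O|^2)D^2-\tfrac{15}4w(y)-\tfrac94D^4\Big].$$

The distance from $y$ to the line through the two corners is $pq/2$. Hence $pq/2\le D\le2$, and also $pq\le2$. By (3.3), the bracket is at least $D^2(3-24\gamma-60\gamma^2)>0$. So $\Phi$ is strictly convex, and it is symmetric about $\omega/2$.

Suppose that $\Phi(0+)>M^+$. Then $\rho$ vanishes near the corners, so $A=\sup_{0<t\le\omega/2}\rho(t)/\sqrt t$ is finite. By symmetry, $\rho(t)\le A\sqrt t$ on the whole arc.

We have $k(0,t)\le16\gamma^2/p$. Since $D\le p+s$, we also have

$$k(0,t)-k(s,t)\le k(0,t)\min(1,3s/p).$$

Using $p\ge2t/\pi$, we obtain for $s\le\omega/2$

$$8\rho(s)\le\Phi(0+)-\Phi(s)\le8\pi\gamma^2A\int_0^\infty\min\Big(1,\frac{3\pi s}{2t}\Big)\frac{dt}{\sqrt t}\le220\gamma^2A\sqrt s\le2A\sqrt s.$$

This forces $A=0$, contrary to $\rho\not\equiv0$.

Thus $\Phi<M^+$ on the open arc. By Lemma 2.1(ii), the contact points of the arc form a nonempty interval with endpoints $\ell$ and $\omega-\ell$, where $\ell\ge0$.

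If $\ell>0$, formula (A.7) gives $W(0)>0$ and $W'(0)<0$. In particular $V\notin\operatorname{supp}\mu$, and

$$-W'(0)=\int\frac{\langle V-y,e\rangle}{|V-y|}\,d\mu(y).$$

By symmetry, $e$ may be replaced here by its average with its mirror image. This average points along the inner bisector, so the integral is nonpositive, a contradiction. Hence $\ell=0$, and $\rho>0$ on both arcs.

**A.5. Proof of Theorem 4.1.** For the distance $D(s,t)$ of Example 3.2, we have $(1-q^2)^2D^{-3}=4\partial_s^2D+D$. Moreover $\partial_sD(0,t)=q/2$, $\partial_sD(\pi/3,t)\le q$ and $D\le1$. Hence

$$\int_0^{\pi/3}(1-q^2)^2D(s,t)^{-3}\,ds\le2+\frac\pi3.$$

The operator $K$ in (3.2) therefore has norm at most $4+2\pi/3<8$ on $L^1(0,\pi/3)$. The Neumann series yields a solution $\sigma_0$ of $8\sigma_0+K\sigma_0=1$. It is symmetric about $\pi/6$ and continuous on the open arc.

Consider the measure with mass $a_1$ at each vertex and density $a_2\sigma_0$ on each arc. By (2.2) and symmetry, its potential on each arc is

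$$a_1+a_2+A\cos\big((s-\pi/6)/2\big),$$

where $A$ is linear in $(a_1,a_2)$. Choose $(a_1,a_2)\ne0$ with $A=0$. The resulting measure is nonzero and has constant potential. Its mass is not zero, since otherwise its energy would vanish. Normalize it to a measure $\nu$ of mass one.

For any other signed measure $\nu'$ of mass one, we have $I(\nu')=I(\nu)+I(\nu'-\nu)<I(\nu)$. This proves (i).

The inequality $M>M^+$ follows from Example 3.2. Further,

$$\int W\,d\nu=M^+-\int U_\nu\,d\mu=M^+-M<0.$$

Since $W\ge0$ and $W$ vanishes outside the gaps, this proves (ii).

For (iii), suppose that $\sigma$ has a constant sign near $0$ and that the integral diverges. Changing the sign if necessary, we have $\sigma\ge0$ near $0$, and $8\sigma=M_0-K\sigma$ on the whole arc for some constant $M_0$. Split $K\sigma$ as in Section A.2. The argument of step (A) there gives $K\sigma(0+)=M_0$, and the divergence gives $-\Psi_\delta'(0)\to\infty$ as $\delta\to0$. Thus (A.3) holds for $\sigma$, which contradicts Lemma A.1.
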